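\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate,tikz}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\bull}{bull}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\clm}[2]{\par\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip\noindent}

\title{A Short Proof of a Clique-Width Dichotomy\\ for $H$-free Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brandst\"adt, Dabrowski, Huang and Paulusma determined the graphs~$H$ for which split graphs with no induced~$H$ have bounded clique-width, leaving two cases open up to complementation. We give a short elementary proof of their theorem. Instead of treating their six sporadic bounded cases, we treat two larger graphs that contain them all. These are the two open cases, so the proof also completes the classification.
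\end{abstract}

\section{Introduction}\label{sec:intro}

Many hard problems can be solved in polynomial time on graph classes of bounded clique-width, and much effort has gone into deciding which hereditary classes have this property; see the surveys~\cite{DJP19,KLM09}. Split graphs do not have it~\cite{MR99}. This paper is about what happens when one more induced subgraph is forbidden.

\medskip
\noindent
{\bf Terminology.}
We write $H\ssi G$ if~$G$ has an induced subgraph isomorphic to~$H$, and otherwise we call~$G$ {\em $H$-free}. A {\em split partition} of a graph is a partition $(K,I)$ of its vertices into a clique~$K$ and an independent set~$I$, either of which may be empty. A graph that has one is a {\em split graph}. We use~$\overline{G}$ for the complement, $+$ for disjoint union, and~$P_r$, $C_r$ and~$K_{1,3}$ for paths, cycles and the claw. The {\em bull} is a triangle with a pendant vertex at each of two corners.

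The graphs~$F_4$ and~$F_5$ are drawn in Fig.~\ref{fig:F}. With the vertex names used there, let
\[
F_1=F_5-u,\qquad F_2=F_5-t,\qquad F_3=F_5-s,\qquad Q=F_5-c.
\]

\begin{figure}
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.8pt}]
\node[v,label=above:$a$] (a) at (0,0.5) {};
\node[v,label=above:$d$] (d) at (1.2,0.5) {};
\node[v,label=above:$p$] (p) at (0.6,1.2) {};
\node[v,label=left:$p'$] (q) at (0.6,-0.2) {};
\node[v,label=above:$y$] (y) at (-1,0.5) {};
\node[v,label=above:$x$] (x) at (2.2,0.5) {};
\node[v,label=right:$z$] (z) at (2.2,-0.2) {};
\draw (y)--(a)--(d)--(x) (a)--(p)--(d)--(q)--(a);
\node at (0.6,-0.9) {$F_4$};
\begin{scope}[xshift=5.8cm]
\node[v,label=above:$a$] (A) at (0,1) {};
\node[v,label=below:$b$] (B) at (0,0) {};
\node[v,label=above:$c$] (C) at (1,1) {};
\node[v,label=below:$d$] (D) at (1,0) {};
\node[v,label=left:$u$] (U) at (-1,0.7) {};
\node[v,label=left:$t$] (T) at (-1,0) {};
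\node[v,label=right:$s$] (S) at (2,0) {};
\draw (A)--(B)--(D)--(C)--(A)--(D)--(S) (C)--(B)--(T) (A)--(U)--(B);
\node at (0.5,-0.9) {$F_5$};
\end{scope}
\end{tikzpicture}
\caption{The graphs $F_4$ and $F_5$.}\label{fig:F}
\end{figure}

\noindent
{\bf Known Results.}
Brandst\"adt, Dabrowski, Huang and Paulusma proved the following theorem.

\begin{theorem}[\cite{BDHP16}]\label{thm:old}
Suppose that $H\notin\{F_4,\overline{F_4},F_5,\overline{F_5}\}$. Then $H$-free split graphs have bounded clique-width if and only if~$H$ or~$\overline{H}$
\begin{itemize}
\item[$\bullet$] is isomorphic to~$rP_1$ for some $r\geq 1$, or
\item[$\bullet$] is an induced subgraph of $\bull+P_1$, $F_1$, $F_2$, $F_3$, $Q$ or $K_{1,3}+2P_1$.
\end{itemize}
\end{theorem}

Their proof uses five separate arguments for the six graphs in the second item. In both directions it also relies on Dabrowski and Paulusma's classification of the classes of weakly $H^\ell$-free bipartite graphs of bounded clique-width~\cite{DP16}, which builds on work of Lozin and Volz~\cite{LV08}. The cases~$F_4$ and~$F_5$ appear as Open Problem~4.12 in~\cite{DJP19}. We know of no other proof of Theorem~\ref{thm:old} and of no earlier solution to this problem.

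\medskip
\noindent
{\bf Our Results.}
We prove the following statement, which has no exceptions and implies Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
For every graph~$H$, the class of $H$-free split graphs has bounded clique-width if and only if~$H$ or~$\overline{H}$
\begin{itemize}
\item[$\bullet$] is isomorphic to~$rP_1$ for some $r\geq 1$, or
\item[$\bullet$] is an induced subgraph of~$F_4$ or~$F_5$.
\end{itemize}
\end{theorem}

The proof uses no earlier classification. The only results that we quote without proof are that adding a few vertices, or applying a few complementations, keeps clique-width bounded. Section~\ref{sec:prelim} states these facts and proves three basic lemmas.

In Section~\ref{sec:bounded} we reduce both~$F_4$ and~$F_5$ to $P_6$-free bipartite graphs. The short argument for~$F_4$ already replaces those for $\bull+P_1$, $F_1$, $F_3$ and $K_{1,3}+2P_1$. A reader who wants only Theorem~\ref{thm:old} can skip the argument for~$F_5$ and read the remark that follows it. In Section~\ref{sec:complete} we obtain all the unbounded cases by counting two families of graphs.

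Three ideas come from~\cite{BDHP16}: passing to a bipartite graph, deleting a bounded number of vertices after comparing neighbourhoods in a few fixed subgraphs, and the comparison of split partitions in Lemma~\ref{lem:key}. Other sources are credited where they are used.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. A vertex or set of vertices is {\em complete} to a set if all possible edges between them are present, and {\em anti-complete} to it if none are. A vertex {\em distinguishes} two others if it is adjacent to exactly one of them.

\subsection{Clique-Width}

A graph has {\em clique-width} at most~$k$ if it can be built from single vertices with labels in $\{1,\ldots,k\}$ by taking disjoint unions, adding all edges between two different label classes, and renaming one label to another. We use the following standard facts, in which~${\cal G}$ is a class of bounded clique-width and~$m$ is a constant.

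\begin{enumerate}[\bf F{a}ct 1.]
\item\label{f:del} The graphs that can be turned into a member of~${\cal G}$ by deleting at most~$m$ vertices have bounded clique-width~\cite{LR04}.
\item\label{f:comp} The graphs obtained from members of~${\cal G}$ by at most~$m$ complementations have bounded clique-width~\cite{KLM09}. Here a complementation exchanges edges and non-edges either inside one vertex set or between two disjoint vertex sets.
\item\label{f:twin} Deleting one of two vertices with the same neighbourhood does not change the clique-width. (Create the two together, with the same label.)
\end{enumerate}

The next lemma is known; see Allen, Lozin and Rao~\cite{ALR09} for its use in proving unboundedness.

\begin{lemma}\label{lem:count}
For every~$k$ there is a constant~$c$ such that, up to isomorphism, at most~$c^n$ graphs on~$n$ vertices have clique-width at most~$k$.
\end{lemma}

\begin{proof}
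The disjoint unions in a construction form a binary tree with~$n$ leaves, and there are at most~$4^n$ such trees. The operations performed after a node and before the next union amount to joining some pairs of label classes and then applying a map to the labels. So the graph is determined by the tree, the labels of the leaves, and one of at most $2^{k^2}k^k$ options at each of the $2n-1$ nodes.\qed
\end{proof}

\subsection{Bipartite Graphs}

A {\em bigraph} is a bipartite graph with a fixed ordered bipartition $(K,I)$. We view it as a $0/1$ matrix, and call the vertices of~$K$ {\em columns} and those of~$I$ {\em rows}. Isomorphisms of bigraphs map rows to rows and columns to columns. A bigraph {\em contains}~$M$ if it has a submatrix isomorphic to~$M$. The {\em transpose}~$M^T$ exchanges rows with columns, and the {\em bipartite complement}~$\widetilde{M}$ exchanges $0$s with~$1$s.

Deleting the edges inside~$K$ turns a split graph with split partition $(K,I)$ into a bigraph, and every bigraph arises in this way. By Fact~\ref{f:comp}, to bound the clique-width of a class of split graphs it suffices to bound that of their bigraphs. Neighbourhoods~$N(v)$ are always taken in the bigraph.

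For a bigraph~$M$, let~$M^+$ be the graph obtained by making the columns a clique and adding a new vertex whose neighbours are exactly the columns. Then $F_4=M_4^+$ and $F_5=M_5^+$, where
\[
M_4=\begin{pmatrix}1&1\\1&0\\0&1\\0&0\end{pmatrix}
\qquad\text{and}\qquad
M_5=\begin{pmatrix}1&0&0\\0&1&0\\0&1&1\end{pmatrix}.
\]
Note that~$\widetilde{M_5}$ is the path~$P_6$. The new vertex of~$M^+$ can be regarded either as a column of~$0$s or as a row of~$1$s, which gives the following lemma.

\begin{lemma}\label{lem:plus}
Let~$B$ be the bigraph of an $M^+$-free split graph, and suppose that rows~$I_0$ and columns~$K_0$ of~$B$ form a copy of~$M$. Then every column outside~$K_0$ has a neighbour in~$I_0$, and no row outside~$I_0$ is complete to~$K_0$.
\end{lemma}

Both of our reductions end at the next lemma. It follows from the canonical decomposition of Fouquet, Giakoumakis and Vanherpe~\cite{FGV99}, but we give a direct proof.

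\begin{lemma}\label{lem:P6}
Every $P_6$-free bipartite graph has clique-width at most~$4$.
\end{lemma}

\begin{proof}
Call a partition of a bigraph into two non-empty parts {\em uniform} if the rows of each part are complete or anti-complete to the columns of the other. It suffices to find a uniform partition of every $P_6$-free bigraph~$B$ with at least two vertices. Indeed, by induction we can then build one part with its rows and columns labelled~$1$ and~$2$, and the other with labels~$3$ and~$4$. We take their union, add the missing edges, and rename~$3$ to~$1$ and~$4$ to~$2$.

If~$B$ is $2P_2$-free, the neighbourhoods of its rows form a chain. So some column is isolated or some row is complete to~$K$, and this vertex can be taken as one part. Otherwise, choose a maximal set~$X$ that induces a graph with at least two components and no isolated vertex. Let~$Z$ be the set of vertices outside~$X$ with no neighbour in~$X$. By maximality, $Z$ is independent.

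We claim that every vertex $v\notin X\cup Z$ is complete to the vertices of~$X$ on the other side of the bipartition. Say~$v$ is a row. By maximality, $v$ has a neighbour in every component of~$B[X]$. If it misses a column of~$X$, then some component has a path $c_1r_1c_1'$ with~$v$ adjacent to the column~$c_1$ but not to~$c_1'$. Take an edge~$c_2r_2$ of another component with~$v$ adjacent to~$c_2$. Then $r_2c_2vc_1r_1c_1'$ is an induced~$P_6$. This proves the claim.

If $Z=\emptyset$, then either~$B=B[X]$ is disconnected, or~$X$ and its complement form a uniform partition. So by symmetry assume that the set~$Y$ of columns in~$Z$ is non-empty. Let~$v$ be a row with a neighbour $z\in Y$. Then $v\notin X\cup Z$, so~$v$ is complete to $X\cap K$. Suppose that~$v$ misses a column $w\notin X\cup Z$. Take adjacent vertices $c_1\in K$ and $r_1\in I$ in one component of~$B[X]$, and a row~$r_2$ in another. Then $zvc_1r_1wr_2$ is an induced~$P_6$. Hence the rows with a neighbour in~$Y$ are complete to $K\setminus Y$. These rows together with~$Y$ form one part of a uniform partition.\qed
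\end{proof}

\section{Proofs of the Bounded Cases in Theorem~\ref{thm:main}}\label{sec:bounded}

We begin with~$F_4$.

\begin{theorem}\label{thm:F4}
The class of $F_4$-free split graphs has bounded clique-width.
\end{theorem}

\begin{proof}
Let~$B$ be the bigraph of such a graph. Two columns {\em cross} if they form a copy of~$M_4$ with some four rows, and we call such a set of four rows a {\em witness}. Lemma~\ref{lem:plus} gives two rules.
\begin{enumerate}[(A)]
\item Every column has a neighbour in every witness.
\item Two columns that cross have exactly one common neighbour.
\end{enumerate}

\clm{1}{We can delete at most $8+3^8$ rows so that no two columns cross.}
If there are no two disjoint witnesses, it suffices to delete at most one witness. Otherwise, let~$W$ be the union of two disjoint witnesses. Let~$P$ be the set of rows outside~$W$ that are the common neighbour of two crossing columns. By~(B), deleting $W\cup P$ destroys all crossings, so we need only show that $|P|\leq 3^8$.

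For each $p\in P$, fix crossing columns $a,d$ whose neighbourhoods $A,D$ satisfy $A\cap D=\{p\}$. The sets $A\cap W$ and $D\cap W$ are disjoint, and by~(A) each has at least two elements. If $|P|>3^8$, there are distinct $p,p'\in P$ for which, in the obvious notation,
\[
A\cap W=A'\cap W\qquad\text{and}\qquad D\cap W=D'\cap W.
\]
The columns~$a$ and~$a'$ have two common neighbours, so they do not cross. They also have a common non-neighbour in $D\cap W$, so~$A$ and~$A'$ are nested. The same holds for~$D$ and~$D'$.

Say $A\subseteq A'$. Then $p\in A'$, so $p\notin D'$, and hence $D'\subseteq D$. This gives $p'\in D$, so $p'\notin A$. Now~$a'$ and~$d$ have the two common neighbours~$p$ and~$p'$, so they do not cross. Each has a neighbour in~$W$ that the other lacks, and therefore $A'\cup D=I$.

Choose a row $z\notin A\cup D$. Then $z\in A'\setminus D'$. So~$p'$, $z$ and two rows outside~$A'$ form a witness for~$a'$ and~$d'$. The column~$a$ has no neighbour in it, contradicting~(A). This proves Claim~1.

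\medskip
Delete these rows. We may assume that some row~$z$ remains, and we finish with the standard passage from cross-free to laminar families. Complement every column adjacent to~$z$. This is a single complementation, between~$N(z)$ and the remaining rows, and it creates no crossing. Now~$z$ is a common non-neighbour of all columns, so any two columns have disjoint or nested neighbourhoods. Every induced~$P_6$ has two columns whose neighbourhoods are neither disjoint nor nested, so the bigraph is $P_6$-free. The theorem follows from Lemma~\ref{lem:P6} and Facts~\ref{f:del} and~\ref{f:comp}.\qed
\end{proof}

For~$F_5$ we delete columns instead of rows.

\begin{theorem}\label{thm:F5}
The class of $F_5$-free split graphs has bounded clique-width.
\end{theorem}

\begin{proof}
Let~$B$ be the bigraph of such a graph. By Fact~\ref{f:twin}, we may assume that distinct columns have distinct neighbourhoods. Call $(s,t,u;\,d,b,a)$ a {\em copy} if these rows and columns, in this order, form~$M_5$; that is, the edges among them are exactly $sd$, $tb$, $ub$ and~$ua$. Lemma~\ref{lem:plus} again gives two rules.
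\begin{enumerate}[(A)]
\item Every column has a neighbour among the three rows of every copy.
\item The three columns of a copy have no common neighbour.
\end{enumerate}
A bigraph with no copy has a $P_6$-free bipartite complement. So by Lemma~\ref{lem:P6} and Facts~\ref{f:del} and~\ref{f:comp}, it suffices to destroy all copies by deleting at most~$2^9$ columns.

In the first two claims, $x$ and~$y$ are any two rows, $C=N(y)\setminus N(x)$ and $E=N(x)\setminus N(y)$. Exchanging~$x$ and~$y$ exchanges~$C$ and~$E$.

\clm{1}{If a row~$r$ distinguishes $c,c'\in C$ and a row~$w$ is adjacent to both, then $N(w)\cap E\subseteq N(r)$.}
Say~$r$ is adjacent to~$c$. If $e\in E$ is adjacent to~$w$ but not to~$r$, then $(x,r,y;\,e,c,c')$ is a copy whose columns have the common neighbour~$w$, contradicting~(B).

\clm{2}{There is a set~$W_{xy}$ of at most two rows such that, possibly after exchanging~$x$ and~$y$, the following holds. Every row that distinguishes two columns of~$C$ with the same neighbours in~$W_{xy}$ is complete to~$E$.}
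Each row {\em cuts}~$C$ into an unordered pair of sets, its neighbours and its non-neighbours, and it cuts~$E$ likewise. Call a row {\em $C$-bad} if it distinguishes two columns of~$C$ and is not complete to~$E$. Define {\em $E$-bad} symmetrically. If the $C$-bad rows cut~$C$ in at most two ways, we let~$W_{xy}$ consist of one row for each way. We are done in the same manner if the $E$-bad rows cut~$E$ in at most two ways.

Otherwise, take three $C$-bad rows that cut~$C$ differently and three $E$-bad rows that cut~$E$ differently. Of the nine pairs consisting of one row from each triple, at most three cut~$C$ alike and at most three cut~$E$ alike. So some $C$-bad row~$r$ and $E$-bad row~$w$ cut both sets differently. Hence~$r$ distinguishes two columns $c,c'\in C$ that~$w$ does not, and~$w$ distinguishes two columns $e,e'\in E$ that~$r$ does not. Name them so that~$rc$ and~$we$ are edges.

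If~$w$ misses $c,c'$ and~$r$ misses $e,e'$, then $(w,r,y;\,e,c,c')$ is a copy and~$e'$ violates~(A). So by symmetry we may assume that~$w$ is adjacent to~$c$ and~$c'$. By Claim~1, $N(w)\cap E\subseteq N(r)$. Thus~$r$ is adjacent to~$e$, and hence to~$e'$. Claim~1 with~$C$ and~$E$ exchanged now gives $N(r)\cap C\subseteq N(w)$. As~$r$ and~$w$ are bad, these two inclusions show that they have common non-neighbours $e''\in E$ and $c''\in C$. Then $(x,r,w;\,e'',c,c')$ is a copy and~$c''$ violates~(A). This proves Claim~2.

\medskip
We may assume that~$B$ has a copy. Let $S=\{s,t,u\}$ be its set of rows, and let $W=S\cup W_{st}\cup W_{su}\cup W_{tu}$, so $|W|\leq 9$. Group the columns by their neighbours in~$W$, and let~$Z$ consist of one column of minimum degree from each group. Then $|Z|\leq 2^9$.

For a column $c\notin Z$, let~$c^*$ be the member of~$Z$ in its group. Since $N(c)\neq N(c^*)$ and $|N(c)|\geq|N(c^*)|$, we can choose a row $r_c\in N(c)\setminus N(c^*)$. Put $T(c)=N(c)\cap S$, which is non-empty by~(A).

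\clm{3}{Let $c,e$ be columns outside~$Z$ such that~$T(c)$ and~$T(e)$ are incomparable under inclusion. Then~$r_c$ and~$r_e$ are common neighbours of~$c$ and~$e$. Moreover, $r_ce^*$ or~$r_ec^*$ is an edge.}
Choose $x\in T(e)\setminus T(c)$ and $y\in T(c)\setminus T(e)$, so that $c,c^*\in C$ and $e,e^*\in E$. By the symmetry between~$c$ and~$e$, we may assume that no exchange is needed in Claim~2. Since~$r_c$ distinguishes~$c$ and~$c^*$, it is then adjacent to~$e$ and~$e^*$. Since~$r_e$ distinguishes~$e$ and~$e^*$, Claim~1 with~$C$ and~$E$ exchanged shows that~$r_e$ is adjacent to~$c$. This proves Claim~3.

\medskip
Suppose that $B-Z$ has a copy, with columns $c,e,f$ in some order. By~(B) they have no common neighbour, so the non-empty sets $T(c),T(e),T(f)$ do not form a chain. Say~$T(c)$ and~$T(e)$ are incomparable. By Claim~3, $r_c$ and~$r_e$ are adjacent to~$c$ and~$e$, so neither is adjacent to~$f$. By Claim~3 again, $T(f)$ is therefore comparable with both~$T(c)$ and~$T(e)$. It cannot lie between them, and it cannot be contained in both, so it contains both.

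Choose $x\in T(e)\setminus T(c)$ and $y\in T(c)\setminus T(e)$; both are adjacent to~$f$. By Claim~3 and symmetry, we may assume that~$r_ce^*$ is an edge. Then $(y,r_e,r_c;\,f,e,e^*)$ is a copy whose columns have the common neighbour~$x$, contradicting~(B). Hence $B-Z$ has no copy.\qed
\end{proof}

\begin{remark}
Theorem~\ref{thm:F5} is not needed for Theorem~\ref{thm:old}. As the table in Section~\ref{sec:complete} shows, Theorem~\ref{thm:F4} leaves only~$Q$ and~$F_2$. The bigraph of a $Q$-free split graph does not contain~$M_5$, so Lemma~\ref{lem:P6} applies to its bipartite complement. For~$F_2$ we can condense the argument of~\cite{BDHP16} as follows.

We have $F_2=M_2^+$, where~$M_2$ has rows $100$ and~$011$. By Lemma~\ref{lem:plus}, if two rows have incomparable neighbourhoods and a common non-neighbour, then each has exactly one neighbour that the other lacks. Let $(s,t,u;\,d,b,a)$ be a copy of~$M_5$. Then $N(s)\setminus N(t)=\{d\}$, and $N(s)\cup N(u)=K$ by Lemma~\ref{lem:plus}. So $N(t)\cup N(u)=K\setminus\{d\}$. Since $N(t)\subseteq N(u)$ or $N(u)\setminus N(t)=\{a\}$, one of $t,u$ is complete to $K\setminus\{a,d\}$. By Lemma~\ref{lem:plus}, deleting~$a$ and~$d$ therefore destroys all copies of~$M_2$, and hence all copies of~$M_5$.
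\end{remark}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:complete}

Call a class of bigraphs {\em large} if there is no constant~$c$ such that, for all~$n$, it has at most~$c^n$ non-isomorphic members on~$n$ vertices. A graph on~$n$ vertices has at most~$2^n$ split partitions. So by Lemma~\ref{lem:count}, the split graphs corresponding to a large class have unbounded clique-width.

We need two large classes. The second is a minor variant of the encoding of permutations by Alecu, Atminas, Lozin and Malyshev~\cite{AALM21}; its unboundedness goes back to~\cite{LV08}.

\begin{lemma}\label{lem:large}
The following classes of bigraphs are large:
\begin{enumerate}[(i)]
\item those with no~$C_4$ or~$C_6$ and at most two~$1$s in each row;
\item those that do not contain
$\left(\begin{smallmatrix}1&1&0&0\\0&0&1&1\end{smallmatrix}\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
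For~(i), take the edge--vertex incidence matrices of bipartite graphs with~$3m$ edges and~$m$ vertices on each side, where $m\geq 3$. These bigraphs have~$5m$ vertices. Up to isomorphism, their number is at least $\binom{m^2}{3m}/(2m)!\geq (m/108)^m$.

For~(ii), let~$\pi$ be a permutation of $\{1,\ldots,m\}$. Take columns $1,\ldots,2m$ and rows with the neighbourhoods
\[
R_i=\{1,\ldots,i-1\}\cup\{m+\pi(i)\},\qquad R_{m+i}=\{1,\ldots,m+i\}\qquad(1\leq i\leq m).
\]
Then $|R_i\setminus R_j|\leq 1$ whenever $i<j\leq 2m$, so this bigraph is in the class. Each row is identified by its degree, and~$\pi(i)$ is the least $j\geq 1$ with $R_i\subseteq R_{m+j}$. So we obtain~$m!$ non-isomorphic bigraphs on~$4m$ vertices.\qed
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
If $H$-free split graphs have bounded clique-width, then~$H$ or~$\overline{H}$ is edgeless or is an induced subgraph of~$F_4$ or~$F_5$.
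\end{lemma}

\begin{proof}
Every large class has a member whose split graph is not $H$-free. In particular, $H$ is a split graph. Take a split partition $(K,I)$ of~$H$ with~$|K|$ maximum. Let~$M$ be its bigraph, with one all-zero column deleted if there is one. Then $H\ssi M^+$.

We first show that the bigraph of any other split partition $(K',I')$ of~$H$ contains~$M$. A clique and an independent set share at most one vertex, and $|K'|\leq|K|$. So~$K'$ arises from~$K$ by removing a vertex~$x$ and possibly adding a vertex~$y$. If nothing is added, then~$x$ is an all-zero column of $(K,I)$, and $(K\setminus\{x\},I)$ gives a copy of~$M$. Otherwise, $x$ and~$y$ are both complete to $K\cap K'$ and anti-complete to $I\cap I'$, so the two bigraphs are isomorphic.

It follows that every large class has a member containing~$M$. Transposition and bipartite complementation preserve largeness, so Lemma~\ref{lem:large} gives the following.
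\begin{enumerate}[(a)]
\item Each row and each column of~$M$ has at most two~$1$s and at most two~$0$s.
\item Neither~$M$ nor~$\widetilde{M}$ has a~$C_4$ or a~$C_6$.
\item Neither~$M$ nor~$M^T$ contains $\left(\begin{smallmatrix}1&1&0&0\\0&0&1&1\end{smallmatrix}\right)$.
\end{enumerate}
Let~$M$ have~$p$ rows and~$q$ columns. If $p=0$ or $q=0$, then~$M^+$ is complete or edgeless, and we are done. Otherwise $p,q\leq 4$ by~(a). We claim that~$M$ is contained in one of
\[
M_4,\quad M_4^T,\quad M_5,\quad \widetilde{M_5}.
\]
This will suffice, because applying~$^+$ to these gives $F_4$, $\overline{F_4}$, $F_5$ and~$\overline{F_5}$. The list is closed under transposition, so we may assume that $p\leq q$.

If $p=1$, or if $p=2$ and the columns are distinct, then~$M$ is contained in~$M_4^T$. Suppose that $p=2$ and two columns are equal. By~(b), we may assume that they have~$1$s in the first row and~$0$s in the second. By~(a), every other column has the opposite entries, and by~(c) there is at most one such column. So~$M$ is contained in $\left(\begin{smallmatrix}1&1&0\\0&0&1\end{smallmatrix}\right)$, and hence in~$M_5$.

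Suppose that $p\geq 3$ and $q=4$. By~(a), each row has exactly two~$1$s, so we can view the rows as edges on the four columns. These edges are distinct by~(b) and pairwise intersecting by~(c). Three of them therefore form a star or a triangle, contradicting~(a) or~(b).

Finally, let $p=q=3$. By~(a) and~(b), both~$M$ and~$\widetilde{M}$ are disjoint unions of paths. They have nine edges between them, so one has at least five and is~$P_6$. Thus~$M$ is~$\widetilde{M_5}$ or~$M_5$.\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:main}.}
Necessity is Lemma~\ref{lem:key}. For sufficiency, the complement of an $H$-free split graph is an $\overline{H}$-free split graph, so by Fact~\ref{f:comp} we need only consider $H\in\{rP_1,F_4,F_5\}$. An $rP_1$-free split graph becomes complete after deleting at most $r-1$ vertices, so Fact~\ref{f:del} applies. The other two cases are Theorems~\ref{thm:F4} and~\ref{thm:F5}.\qed

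\medskip
\noindent
{\em Proof of Theorem~\ref{thm:old}.}
Deleting one vertex from a graph in Fig.~\ref{fig:F} gives the following graphs.
\[
\renewcommand{\arraystretch}{1.35}
\setlength{\arraycolsep}{5pt}
\begin{array}{c|cccc}
v & p,\,p' & a,\,d & x,\,y & z\\ \hline
F_4-v & \bull+P_1 & K_{1,3}+2P_1 & \overline{F_3} & \overline{F_1}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.35}
\setlength{\arraycolsep}{5pt}
\begin{array}{c|ccccccc}
v & a & b & c & d & s & t & u\\ \hline
F_5-v & \overline{F_2} & \bull+P_1 & Q & \overline{F_3} & F_3 & F_2 & F_1
\end{array}
\]
Up to complementation, these are exactly the six graphs named in Theorem~\ref{thm:old}. So for $H\notin\{F_4,\overline{F_4},F_5,\overline{F_5}\}$ the conditions of Theorems~\ref{thm:old} and~\ref{thm:main} agree.\qed

\section{Future Work}

We made no attempt to optimize the numbers of deleted vertices in Theorems~\ref{thm:F4} and~\ref{thm:F5}, and the resulting bounds on the clique-width are presumably far from the truth. It would be interesting to find the best bounds. The classification for $H$-free chordal graphs in~\cite{BDHP17} leaves open the cases $H=F_1$ and $H=F_2$. Our proofs depend on having a split partition and do not decide these cases.

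\end{document}
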